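\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\def\re{\operatorname{Re}}
\def\im{\operatorname{Im}}
\def\ord{{\mathcal O}}
\def\HH{{\mathcal H}}
\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\e{\varepsilon}
\def\lam{\lambda}

\title[A short proof of the Bohr--Sommerfeld condition]{A short proof of the semiclassical WKB theorems for the non-self-adjoint Dirac operator with analytic potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the two main theorems of Fujii\'e and Kamvissis on the semiclassical Dirac operator with analytic potential: the reflection coefficient is exponentially small, and the Bohr--Sommerfeld condition holds uniformly up to the top eigenvalue. The eigenvalues are determined exactly by the argument of one solution at one point of the imaginary axis. This argument is computed from a Riccati equation along two line segments, without series, connection formulae or special functions. The method also gives their supplementary estimates near the origin of the spectral plane, up to logarithmic factors.
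\end{abstract}

\maketitle

\section{Introduction: Motivation}

The focusing nonlinear Schr\"odinger (NLS) equation
$$
i\e\psi_t+\tfrac{\e^2}{2}\psi_{xx}+|\psi|^2\psi=0,\qquad \psi(x,0)=A(x),
$$
is solved by inverse scattering for a non-self-adjoint Dirac operator \cite{zs}. Its limit $\e\to0$ was described in \cite{kmm} after a modification of the scattering data, in which the reflection coefficient is dropped and the eigenvalues are moved to their Bohr--Sommerfeld positions. Fujii\'e and Kamvissis \cite{fk} estimated the size of this modification for analytic $A$. Their two main results are Theorems \ref{ref1} and \ref{ev1} below; see \cite{fhk} for a recent review.

The proofs in \cite{fk} use the exact WKB method of \cite{gg}, \cite{fln}. For the eigenvalues, six solutions are constructed as convergent series, with base points in four Stokes regions. The quantization condition then involves four Wronskians, two of which require continuation across a branch cut. The same method is used in \cite{hw} for potentials with one or two lobes. Another route is comparison with parabolic cylinder functions. It is followed in \cite{hk} for smooth potentials, with a larger error term, and in \cite{dmy} for the Schr\"odinger and self-adjoint Dirac operators.

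We avoid the connection problem. Let $(u_1,u_2)$ be the real solution that decays at $-\infty$, put $y=u_1-u_2$, and fix a small $r>0$. We show that $i\mu$ is an eigenvalue exactly when $y(ir)$ is real or purely imaginary. The point $ir$ can be reached from the real axis along two segments which miss the turning points, even when these coalesce. On this path a single exponential dominates, and an elementary estimate gives its phase.

Several ingredients are classical. The change of unknowns in section 3 is the one underlying \cite{fln} and \cite{fk}. The Riccati form of the WKB method goes back to Wentzel \cite{w}, and the idea of passing around turning points to Zwaan \cite{z}. For the reflection coefficient we adapt the contour shift used by Joye, Kunz and Pfister \cite{jkp} in adiabatic theory. The step we have not seen elsewhere is Proposition \ref{exact} and its use in place of a connection formula.

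Section 2 contains the statements and section 3 the basic estimate. Sections 4 and 5 treat the reflection coefficient and the eigenvalues, and section 6 returns to the NLS equation. Subsections \ref{sref2} and \ref{sev2} concern only the supplementary estimates near $\lam=0$, which we obtain with a logarithmic loss. They are not needed for the two main theorems.

\section{Assumptions and results}

For $\e>0$ let
$$
L=\begin{pmatrix} i\e\frac{d}{dx}&-iA(x)\\[3pt] -iA(x)&-i\e\frac{d}{dx}\end{pmatrix},
$$
and write $D(\rho,\theta)=\{x\in\C:\ |\im x|<\max(\rho,|\re x|\tan\theta)\}$. The hypotheses are those of \cite{fk}.

\begin{description}
\item[(A1)] $A$ is positive on $\R$ and holomorphic in some $D_0=D(\rho_0,\theta_0)$, and $A(x)=\ord(|x|^{-1-\tau})$ at infinity in $D_0$ for some $\tau>0$.
\end{description}
By Cauchy's inequality, we can and do take $D_0$ so small that
\begin{equation}\label{decay}
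|A(x)|+|A'(x)|\le C(1+|x|)^{-1-\tau}\quad\text{in } D_0 .
\end{equation}
The letters $c,C$ denote positive constants independent of $\e$ and of the spectral parameter.

For real $\lam\ne0$, the Jost solution ${\bf f}$ of $L{\bf f}=\lam{\bf f}$ and the numbers $T_1,T_2$ are defined by
$$
{\bf f}=\begin{pmatrix}0\\ e^{i\lam x/\e}\end{pmatrix}+o(1)\ \ (x\to-\infty),\qquad
{\bf f}=\begin{pmatrix}T_1e^{-i\lam x/\e}\\ T_2e^{i\lam x/\e}\end{pmatrix}+o(1)\ \ (x\to+\infty).
$$
The reflection coefficient is $R(\lam,\e)=T_1/T_2$.

\begin{theorem}[{\cite[Theorem 2.1]{fk}}]\label{ref1}
Under (A1), each $\delta>0$ admits a $\sigma>0$ such that $R(\lam,\e)=\ord(e^{-\sigma/\e})$ as $\e\to0$, uniformly for real $\lam$ with $|\lam|\ge\delta$.
\end{theorem}

The eigenvalues are studied under two further conditions.
\begin{description}
\item[(A2)] $A$ is even, and $A'<0$ on $(0,\infty)$.
\item[(A3)] $A''(0)<0$.
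\end{description}
Put $A_0=A(0)$. For $0<\mu\le A_0$ define $x^*\ge0$ by $A(x^*)=\mu$, and set
$$
S=S(\mu)=\int_{-x^*}^{x^*}\sqrt{A(x)^2-\mu^2}\,dx .
$$

\begin{theorem}[{\cite[Theorem 2.2]{fk}}]\label{ev1}
Under (A1)--(A3) there is a function $m(\mu,\e)$, defined for $0<\mu\le A_0$ and $\e>0$, such that $i\mu$ is an eigenvalue of $L$ if and only if
\begin{equation}\label{BS}
m(\mu,\e)\,e^{2iS(\mu)/\e}=1 .
\end{equation}
It satisfies $m(\mu,\e)=-1+\ord(\e)$ as $\e\to0$, uniformly on every closed interval $I\subset(0,A_0]$.
\end{theorem}

\begin{remark}
Our $m$ is continuous in $\mu$ and has modulus one. The proof uses from (A1) only that $A$ is positive, real analytic and integrable.
\end{remark}

We turn to the supplementary estimates near $\lam=0$. Zeros of $A^2+\lam^2$ are called turning points. For $\lam>0$ put $s(x)=\int_0^x\sqrt{A^2+\lam^2}\,dt$.
\begin{description}
\item[(A4)] For each small $\lam>0$ there is $a=a(\lam)\in(0,1]$ such that the inverse of $s|_\R$ continues holomorphically to the cone $|\im s|<a|\re s|$, with values in a domain $D(\rho,\theta)\subset D_0$ free of turning points.
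\end{description}
For $\lam=i\mu$ put $\zeta(x)=\int_{-x^*}^x\sqrt{\mu^2-A^2}\,dt$, where the root is positive for $x<-x^*$ and is continued through the upper half-plane. Then $\zeta$ maps $(-\infty,-x^*)$ onto the negative real axis, and $(-x^*,x^*)$ onto the segment from $0$ to $-iS$.
\begin{description}
\item[(A5)] For each small $\mu>0$ there is $b=b(\mu)\in(0,1]$ such that the inverse of $\zeta$ continues holomorphically from these two lines, with values in $D_0$, to
$$
\{\re\zeta<b,\ -S<\im\zeta<b\}\setminus\{\re\zeta\le0,\ \im\zeta\le0\}.
$$
\end{description}
These are the conditions (A4), (A5) of \cite{fk}, where the variable is $z=is$, respectively $z=-\zeta-iS/2$. That paper treats $z$ as a conformal map; we have made the existence of its inverse explicit.

\begin{theorem}\label{ref2}
Assume (A1), (A2), (A4), and put $\ell=\log\frac1{\lam a}$. If $\lam>0$ and $\ell\e/a$ are small enough, then $|R(\lam,\e)|\le Ce^{-ca/(\ell\e)}$.
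\end{theorem}

\begin{theorem}\label{ev2}
Assume (A1)--(A3), (A5), and put $\ell=\log\frac1{\mu b}$. If $\mu>0$ is small enough, then $|m(\mu,\e)+1|\le C\ell^2\e/b$.
\end{theorem}

In \cite{fk} these two estimates are stated without the factors $\ell$. The argument there relies on a local bound near a turning point holding with constants independent of $\lam$ \cite[Remark 3.2]{fk}. We have not derived this uniformity from (A4) or (A5), and we do not claim the estimates without $\ell$. The loss does not affect their application (see section 6).

\section{A Riccati equation for the Zakharov--Shabat system}

Write $\lam=i\mu$, allowing $\mu$ to be complex. In the unknowns $y=u_1-u_2$ and $v=u_1+u_2$, the equation $L{\bf u}=\lam{\bf u}$ reads
\begin{equation}\label{sys}
\e y'=(\mu+A)v,\qquad \e v'=(\mu-A)y .
\end{equation}
Its solutions are holomorphic in $D_0$. Along a path that avoids the turning points, choose continuous roots $\kappa$ and $H$ with
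$$
\kappa^2=\mu^2-A^2,\qquad H^2=\frac{\kappa}{\mu+A}.
$$
Thus $H^4=(\mu-A)/(\mu+A)$. Put
$$
h=\frac{H'}{H}=-\frac{\mu A'}{2\kappa^2},\qquad p=\frac{Hy+v/H}{2},\qquad q=\frac{Hy-v/H}{2}.
$$
Since $(\mu+A)H^2=(\mu-A)H^{-2}=\kappa$, the system becomes
\begin{equation}\label{pq}
p'=\frac\kappa\e\,p+hq,\qquad q'=-\frac\kappa\e\,q+hp .
\end{equation}
The quotient $w=q/p=(H^2y-v)/(H^2y+v)$ therefore satisfies
\begin{equation}\label{ric}
w'=-\frac{2\kappa}{\e}\,w+h(1-w^2),\qquad \frac{p'}p=\frac\kappa\e+hw,\qquad y=\frac{p(1+w)}H .
\end{equation}

\begin{lemma}\label{riccati}
Let $\gamma$ be a path from $x_0$ that avoids the turning points. Suppose that $\xi(x)=\re\int_{x_0}^x\kappa\,dt$ increases along $\gamma$, and that $|h\,dx|\le\Lambda\,d\xi$ for a constant $\Lambda$. If $\e\Lambda\le\frac13$ and $|w(x_0)|\le1$, then $p$ has no zero on $\gamma$, and
$$
|w|\le e^{-2\xi/\e}+3\e\Lambda,\qquad
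\int_\gamma|hw\,dx|\le\e\Lambda\Big(\frac12+3\int_\gamma|h\,dx|\Big).
$$
\end{lemma}

\begin{proof}
As long as $|w|\le2$, variation of constants in \eqref{ric} gives
$$
|w|\le e^{-2\xi/\e}+5\Lambda\int_0^\xi e^{-2(\xi-\xi')/\e}d\xi'\le e^{-2\xi/\e}+\tfrac52\e\Lambda<2 .
$$
So $|w|$ never reaches $2$, and the bound holds on all of $\gamma$. In particular $p\neq0$, since $p$ and $q$ have no common zero. The second inequality follows by integration.
\end{proof}

\section{Reflection coefficient}

Complex conjugation gives $R(-\lam,\e)=\overline{R(\lam,\e)}$, so let $\lam>0$. For real $x$ and $\lam$ the quantity $|u_1|^2+|u_2|^2$ is constant, whence $|T_1|^2+|T_2|^2=1$. It is therefore enough to bound $T_1$.

Put $\omega=s'=\sqrt{A^2+\lam^2}$ and $\kappa=-i\omega$. Then $H^2=\omega/(\lam+iA)$, and we can choose $H$ so that $H\to1$ at both ends of $\R$. For the solution ${\bf f}$ set $P=e^{is/\e}p$ and $Q=e^{-is/\e}q$. With $s$ as the independent variable, \eqref{pq} becomes
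\begin{equation}\label{PQ}
\frac{dP}{ds}=\HH e^{2is/\e}Q,\qquad \frac{dQ}{ds}=\HH e^{-2is/\e}P,\qquad
\HH=\frac h\omega=-\frac{i\lam}{2\omega^2}\frac{dA}{ds}.
\end{equation}
The pair $(|P|,|Q|)$ tends to $(0,1)$ at $-\infty$ and to $(|T_1|,|T_2|)$ at $+\infty$.

\begin{proposition}\label{shift}
Suppose that $\HH(s)$ extends holomorphically to the strip $0\le\im s\le\sigma$ and tends to $0$ at infinity there. Then
$$
|T_1|\le e^{V-2\sigma/\e},\qquad V=\int_\R|\HH(t+i\sigma)|\,dt .
$$
\end{proposition}

\begin{proof}
For fixed $\e$, the coefficients of \eqref{PQ} tend to $0$ at both ends of the strip. Integrating across it, we see that $|P|$ and $|Q|$ have the same limits on the upper edge as on $\R$. On the upper edge $N=e^{2\sigma/\e}|P|+|Q|$ satisfies $N'\le|\HH|N$ and $N(-\infty)=1$. Hence $N(+\infty)\le e^V$.
\end{proof}

\subsection{Proof of Theorem \ref{ref1}}
By \eqref{decay} there is $\rho\in(0,\rho_0)$ such that $|\im A|\le\delta/2$ for $|\im x|\le\rho$. For $\lam\ge\delta$ we have $\re\omega^2\ge\frac34\lam^2$ in this strip, and so
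$$
|\arg\omega|<\pi/4,\qquad \re\omega>\delta/2,\qquad |h|\le|A'|/\delta .
$$
Thus $s$ is injective on the strip, and $\im s$ grows at a rate greater than $\delta/2$ along vertical lines. Put $\sigma=\rho\delta/2$. Each level line $\im s=\sigma'$ with $|\sigma'|\le\sigma$ is then a graph over the whole real axis, of slope at most $1$, and $s$ maps it onto a full horizontal line. By \eqref{decay}, Proposition \ref{shift} applies with
$$
V=\int_{\im s=\sigma}|h\,dx|\le\frac{C}{\delta}\int_\R(1+|t|)^{-1-\tau}dt .
$$
So $T_1=\ord(e^{-\rho\delta/\e})$ uniformly for $\lam\ge\delta$, and the same holds for $R$. \qed

\subsection{Proof of Theorem \ref{ref2}}\label{sref2}
Here and in subsection \ref{sev2} we use Harnack's inequality and the following standard fact: if $f$ is holomorphic, the logarithm of an integral of translates of $|f|$ is subharmonic.

The inverse $x(s)$ exists in a disc about $0$ that is independent of small $\lam$. By (A4) it is therefore holomorphic in every disc with real centre $t$ and radius $ca(1+|t|)$. Since $D(\rho,\theta)$ is star-shaped, $|s(x)|\le C|x|$ there. Hence $|A(x(s))|\le C(1+|s|)^{-1}$ in these discs, and $|dA/ds|\le Ca^{-1}(1+|s|)^{-2}$ in the discs of half the radius.

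For a suitable constant $M$, the functions $\log(M/|\lam\pm iA|)$ are positive and harmonic in the discs, and at most $\log(M/\lam)$ at the centres. Harnack's inequality gives $|\omega|^2\ge\lam^C$ in the smaller discs. Consequently
$$
|\HH(s)|\le e^{C\ell}(1+|s|)^{-2}\quad\text{for } |\im s|\le c_1a,
$$
with a fixed $c_1>0$. On the real axis, (A2) gives $\int|\HH|\,ds=\arctan(A_0/\lam)<\pi/2$.

Now $\log V$ is a convex function of $\sigma$, being subharmonic and independent of $\re s$. It is at most $\log(\pi/2)$ at $\sigma=0$ and at most $C\ell$ at $\sigma=c_1a$. So $V\le C$ at $\sigma=c_1a/\ell$, and Proposition \ref{shift} gives the result. \qed

\section{Eigenvalues}

Let $0<\mu\le A_0$. Since $A$ is integrable, the solutions of \eqref{sys} that are square integrable at $-\infty$ are the multiples of the Jost solution, normalized by $e^{-\mu x/\e}(y,v)\to(1,1)$ as $x\to-\infty$. From now on $(y,v)$ is this solution. It is real on $\R$ and continuous in $\mu$.

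Since $A$ is real and even, it is real on the imaginary axis. By (A3) we can fix $r\in(0,\rho_0)$ such that
\begin{equation}\label{imag}
A(i\eta)>A_0\quad\text{for } 0<\eta\le r .
\end{equation}

\begin{proposition}\label{exact}
We have $y(ir)\ne0$, and $i\mu$ is an eigenvalue if and only if $y(ir)^4>0$.
\end{proposition}

\begin{proof}
The solution decaying at $+\infty$ is $(y(-x),-v(-x))$. Comparing the two solutions at $x=0$, we see that $i\mu$ is an eigenvalue if and only if $y(0)v(0)=0$.

The functions $Y(\eta)=y(i\eta)$ and $Z(\eta)=iv(i\eta)$ satisfy
$$
\e Y'=(A(i\eta)+\mu)Z,\qquad \e Z'=(A(i\eta)-\mu)Y .
$$
By \eqref{imag} both coefficients are positive on $(0,r]$. Hence
$$
y(ir)=k_1\,y(0)+ik_2\,v(0)\quad\text{with } k_1,k_2>0 .
$$
The numbers $y(0)$ and $v(0)$ are real and not both zero. So $y(ir)\neq0$, and $y(0)v(0)=0$ exactly when $y(ir)$ is real or purely imaginary.
\end{proof}

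We define
$$
m(\mu,\e)=e^{-2iS/\e}\,\frac{|y(ir)|^4}{y(ir)^4}.
$$
By the proposition, \eqref{BS} characterizes the eigenvalues. It remains to estimate $m$.

\begin{lemma}\label{phase}
Let $\gamma$ be a path from a real point $x_0<-x^*$ to $ir$ that avoids the turning points, and take $\kappa$ and $H$ positive at $x_0$. Then $|w(x_0)|<1$. If $p$ has no zero on $\gamma$ and $\im\int_\gamma\kappa\,dx=-S/2$, then
$$
m=-e^{-4i\im E},\qquad E=\int_\gamma hw\,dx+\log(1+w(ir)).
$$
\end{lemma}

\begin{proof}
On $(-\infty,x_0]$ we have $\e(yv)'=(\mu+A)v^2+(\mu-A)y^2>0$, and $yv\to0$ at $-\infty$. So $yv>0$ at $x_0$, which means $|w(x_0)|<1$. By \eqref{ric},
$$
y(ir)^4=\frac{p(x_0)^4}{H(ir)^4}\exp\Big(\frac4\e\int_\gamma\kappa\,dx+4E\Big).
$$
Here $p(x_0)$ is real, while $H(ir)^4<0$ by \eqref{imag}. The formula for $m$ follows.
\end{proof}

\subsection{Proof of Theorem \ref{ev1}}
We may take $I=[\delta,A_0]$. Fix $X>0$ with $A(X)<\delta$. The function $\im\big(A(t+i\eta)^2\big)$ vanishes for $t=0$ and for $\eta=0$, so it equals $t\eta\,G(t,\eta)$ with $G$ continuous. By (A2) and (A3), $G(t,0)=2A(t)A'(t)/t$ is negative for all real $t$, including $t=0$. Hence there is $\rho\in(0,r)$ such that
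\begin{equation}\label{sign}
\im(\mu^2-A(x)^2)<0\quad\text{for } -X\le\re x<0,\quad 0<\im x\le\rho .
\end{equation}
On the closure of this rectangle, and on $[0,ir]$, let $\kappa$ be the root of $\mu^2-A^2$ in the closed fourth quadrant. It is continuous in $(x,\mu)$ and holomorphic inside the rectangle. Take
$$
\gamma=[-X,i\rho]\cup[i\rho,ir].
$$

For $\mu\in I$ we have $\kappa\ne0$ on $\gamma$, by the choice of $X$, by \eqref{sign} and by \eqref{imag}. The first segment points into the open first quadrant, so $\re(\kappa\,dx)>0$ on it. On the second segment $\kappa=-i|\kappa|$, so $\kappa\,dx=|\kappa\,dx|$. As $\gamma\times I$ is compact,
$$
d\xi\ge c\,|dx|,\qquad |h|\le C\qquad\text{on }\gamma,
$$
uniformly for $\mu\in I$. Since $|w(-X)|<1$, Lemma \ref{riccati} shows that for small $\e$ the function $p$ has no zero on $\gamma$, and that $E=\ord(\e)$ uniformly on $I$.

Finally, by Cauchy's theorem we may compute $\int_\gamma\kappa\,dx$ along $[-X,0]\cup[0,ir]$. The form $\kappa\,dx$ is real there, except on $[-x^*,0]$, where $\kappa=-i\sqrt{A^2-\mu^2}$. So $\im\int_\gamma\kappa\,dx=-S/2$, and Lemma \ref{phase} gives $m=-1+\ord(\e)$. \qed

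\subsection{Proof of Theorem \ref{ev2}}\label{sev2}
Since $|m|=1$, we may assume that $\ell^2\e/b$ is small. Multiplying $b$ by a constant, we may also assume $b\le S$. We use $\zeta$ as the variable, so that $\kappa\,dx=d\zeta$, and now write $h\,dx=\HH\,d\zeta$. The inverse $x(\zeta)$ omits the turning points, because $(\mu^2-A^2)(dx/d\zeta)^2=1$. By reflection it extends across each of the two lines in (A5).

Let $\gamma_1$ be the polygonal line from $-b/2$ through $ib/2$ to $(1-i)b/2$. Let $\Pi$ be the rectangle
$$
0\le\re\zeta\le b/2,\qquad -S+b/4\le\im\zeta\le-b/4,
$$
and let $J$ be its left side. On $J$ the point $x$ is real, and
$$
\frac b4\le\int_{|x|}^{x^*}\sqrt{A^2-\mu^2}\,dt\le\|A\|_{L^1}\sqrt{1-\mu^2/A(x)^2}.
$$
So $A-\mu\ge c\mu b^2$ on $J$. For a suitable constant $M$, the functions $\log(M/|\mu\pm A|)$ are thus at most $C\ell$ on $J$. They are positive and harmonic in the disc of radius $b/10$ about each point of $\gamma_1\cup\Pi$, and each such point is joined to $J$ within this set by a path of length at most $Cb$. By Harnack's inequality they are at most $C\ell$ on $\gamma_1\cup\Pi$, with gradients at most $C\ell/b$. Therefore
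\begin{equation}\label{Hb}
|\HH|\le C\ell/b\quad\text{on }\gamma_1\cup\Pi .
\end{equation}

On $J$ the argument of $H$ is constant and $|H|$ is monotone on each half, so $\int_J|\HH\,d\zeta|\le C\ell$. Consider
$$
U(\zeta)=\int_0^{(S-b)/2}|\HH(\zeta-it)|\,dt
$$
in the half-disc $|\zeta+ib/2|\le b/4$, $\re\zeta\ge0$. We have $U\le C\ell$ on the diameter, and $U\le C\ell/b$ everywhere by \eqref{Hb}. Put $\sigma=b/(8\ell)$. Seen from $\sigma-ib/2$, the circular arc has harmonic measure $\ord(1/\ell)$. Since $\log U$ is subharmonic,
\begin{equation}\label{Ub}
U(\sigma-ib/2)\le C\ell\,b^{-C/\ell}\le C\ell .
\end{equation}

Let $\gamma_2$ run from $(1-i)b/2$ to $\sigma-ib/2$, then down to $\sigma-iS/2$, and then horizontally to $\zeta(ir)$. The last piece corresponds to part of $[0,ir]$, on which $|\HH|\le C$. By \eqref{Hb} and \eqref{Ub}, the integral of $|\HH\,d\zeta|$ over $\gamma_1\cup\gamma_2$ is at most $C\ell$.

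Lemma \ref{riccati} applies on $\gamma_1$ with $\Lambda=C\ell/b$, and gives $\int_{\gamma_1}|\HH w\,d\zeta|\le C\ell^2\e/b$. On $J$ we have $|w|=1$, because $y,v$ are real and $H^2$ is imaginary. Each point of $\gamma_2$ is the end of a horizontal segment of length at least $\sigma$ starting on $J$. Lemma \ref{riccati} on these segments shows that $p\ne0$ and
$$
|w|\le e^{-2\sigma/\e}+C\ell\e/b\le C\ell\e/b\quad\text{on }\gamma_2 .
$$
So $E=\ord(\ell^2\e/b)$ for the path $\gamma_1\cup\gamma_2$. Along this path $\im\zeta$ changes by $-S/2$, and Lemma \ref{phase} completes the proof. \qed

\section{Application to the focusing nonlinear Schr\"odinger equation}

The Riemann--Hilbert argument in \cite[section 6]{fk}, which we do not revisit, uses Theorem \ref{ref1} and the eigenvalue estimate \cite[Corollary 2.9]{fk}. The latter is unaffected by our logarithms. Indeed, suppose that $b(\mu)\ge c\mu^\beta$ and $\mu\ge\e^\alpha$. Then $\ell=\ord(|\log\e|)$, and by Theorems \ref{ev1} and \ref{ev2} each eigenvalue $i\mu$ in this range satisfies
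$$
S(\mu)=(n+\tfrac12)\pi\e+\ord(\e^2\mu^{-\beta}\log^2\e)
$$
for some integer $n$. If $|S'(\mu)|\ge c\mu^{\beta'}$, the error divided by $|S'(\mu)|$ is $o(\e)$ whenever $\alpha(\beta+\beta')<1$. This is the range obtained in \cite{fk}.

Likewise, if $a(\lam)\ge c\lam^\beta$ and $\alpha\beta<1$, Theorems \ref{ref1} and \ref{ref2} give $R=\ord(\exp(-\e^{-\nu}))$ for some $\nu>0$, uniformly for $|\lam|\ge\e^\alpha$. This is \cite[Corollary 2.8]{fk}.

\end{document}
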